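\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qp}{\overline{\Q}_p}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\gal}{Gal}

\begin{document}
\title{The Ordinary Locus of Dwork Motives at Every Prime}
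\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a prime $p$, an integer $N\geq3$ and a finite extension $F\subset\Qp$ of $\Q_p$ containing $\mu_N$. We allow $p$ to divide $N$, and we normalize the valuation by $v(p)=1$.

For $t\in F$ with $t^N\neq1$, the equation
\[
X_1^N+\cdots+X_N^N=NtX_1\cdots X_N
\]
defines a smooth hypersurface $Z_t\subset\PP^{N-1}_F$. It carries an action of $H_0=\{\xi\in\mu_N^N:\prod\xi_i=1\}/\mu_N$. Choose integers $a_1,\ldots,a_N$ with sum divisible by $N$, let $\chi(\xi)=\prod\xi_i^{a_i}$, and put
\[
V_t=H^{N-2}_{\mathrm{prim}}(Z_{t,\overline F},\Qp)^{\chi}.
\]
As $\chi$ varies, these are the $p$-adic realizations of the Dwork motives. Let $n=\dim V_t$, and assume $n\geq2$. We call $V_t$ \emph{regular ordinary} if it has a $G_F$-stable full flag whose successive quotients have strictly increasing $\tau$-Hodge--Tate weights for every $\tau:F\to\Qp$. Here $\Q_p(-1)$ has weight $1$.

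Let $\alpha=(\alpha_1,\ldots,\alpha_n)$ list the elements of $\frac1N\Z/\Z$ which do not occur among the $a_i/N$. Let $\beta=(\beta_1,\ldots,\beta_n)$ be what remains of $(a_1/N,\ldots,a_N/N)$ after one copy of each value is deleted. The monodromy at $t=\infty$ is maximally unipotent exactly when all $\beta_i$ are equal; we then say that $\beta$ is constant.

An element $a\in\Q/\Z$ is \emph{wild} if $p$ divides its order, and \emph{tame} otherwise. Put $\kappa(a)=0$ if $a$ is tame, and $\kappa(a)=r+\frac1{p-1}$ if the order of $a$ is exactly divisible by $p^r$ with $r\geq1$. Set
\[
\kappa=\sum_{i=1}^n\kappa(\alpha_i-\beta_1).
\]
We call $p$ \emph{wild} if some $\alpha_i-\beta_j$ is wild, and \emph{tame} otherwise. Every $p\nmid N$ is tame. For tame $p$, we say that $\beta$ is \emph{stably ordered} by $\alpha$ if, for any two distinct values $b,b'$ in $\beta$, the cyclic order of $(p^la,p^lb,p^lb')$ on $\R/\Z$ is the same for all $a$ in $\alpha$ and all $l\geq0$.

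Our main theorem treats all $N$, $\chi$, $p$ and $t$.

\begin{theorem}\label{mt}
\begin{enumerate}
\item Suppose $p$ is wild. Then $V_t$ is regular ordinary if and only if one of the following holds:
\begin{enumerate}
\item $\beta$ is constant and $v(t)\leq-\kappa/N$;
\item $n=2$, $N$ is odd and $v(t^N-1)\geq\kappa$.
\end{enumerate}
\item Suppose $p$ is tame.
\begin{enumerate}
\item If $v(t)<0$, then $V_t$ is regular ordinary if and only if $\beta$ is stably ordered by $\alpha$.
\item If $v(t)>0$ or $t=0$, then $V_t$ is regular ordinary if and only if $\alpha$ is stably ordered by $\beta$.
\item If $v(t)=0$, then $V_t$ is regular ordinary if and only if the characteristic $p$ sheaf $\overline\Hy$ of \S\ref{s:hyp} is ordinary at $\bar t^{\,-N}$. When the Hodge--Tate weights are distinct for every $\tau$, this fails for only finitely many $\bar t\in\overline{\mathbb F}_p^\times$.
\end{enumerate}
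\end{enumerate}
\end{theorem}

\begin{remark}\label{triv}
If $\chi=1$, then $\kappa=Nv(N)$. So for $p\mid N$ and $N\geq4$, the $H_0$-invariant primitive cohomology is regular ordinary if and only if $v(Nt)\leq0$. In particular, the condition $v(t)<0$ does not suffice when $p\mid N$.

For $n\geq3$, a Dwork motive without maximal unipotent monodromy is nowhere regular ordinary at a wild prime. This applies at $p=2,3$ to the Hodge--Tate regular motive with $N=18$ and $n=4$ in \cite[\S1]{AC}.

In (2c) the exceptional set is left to a computation over the residue field. It can be nonempty, for instance for $N=5$ and $p=31$ \cite[Appendix A]{DK}.
\end{remark}

Qian \cite{Q} proved that $V_t$ is regular ordinary when $p\nmid N$, the monodromy at infinity is maximally unipotent and $v(t)<0$, for use in potential automorphy. This is the case of (2a) in which the condition is empty. For certain such families with $p\nmid N$, Boxer, Calegari, Gee, Newton and Thorne \cite[Proposition 4.2.6]{BCGNT} found ordinary fibres with good reduction. We follow them in using \cite{DK} for the finiteness in (2c). A'Campo \cite{AC} obtained ordinary fibres for some other $\chi$ when $p\equiv1\bmod N$.

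The closest result we know at wild primes is due to Tripathi \cite{Tr}. It concerns the rank two parameters $\alpha=(\pm m/p^r)$, $\beta=(0,0)$, with $p$ odd and rational argument. It gives ordinarity from depth $2r+1$ on ($2r+2$ if $p=3$), and an example of failure at depth $2r$. The exact bound for these parameters is $\kappa=2r+\frac2{p-1}$.

The proof in \cite{Q} constructs a semistable model of $Z_t$, and we use no such model. Ordinarity can be read off from Frobenius slopes, and these can be computed in $\ell$-adic cohomology. There the motive is an iterated convolution of Kummer sheaves, so only curves are involved. Part (1) then rests on the two theorems below.

\subsection{Hypergeometric Sheaves}\label{s:hyp}
Fix $\ell\neq p$, and identify $\Lambda=\overline\Q_\ell$ with $\Qp$ as an abstract field. A \emph{Frobenius element} is an element $\sigma$ of the Weil group $W_F$ inducing the inverse of $x\mapsto x^q$ on the residue field, for some $q>1$. The \emph{slopes} of an $\ell$-adic or Weil--Deligne representation are the numbers $v(\lambda)/v(q)$, where $\lambda$ runs over the eigenvalues of $\sigma$. They do not depend on $\sigma$, and are unchanged when $F$ is enlarged.

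For $a\in\frac1N\Z/\Z$, let $\K_a(x)$ be the Kummer sheaf whose stalk at $x$ is the character $\sigma\mapsto(\sigma(x^{1/N})/x^{1/N})^{Na}$, extended by zero at $0$ and $\infty$. For any $\alpha,\beta\in(\frac1N\Z/\Z)^n$ with $\alpha_i\neq\beta_j$ for all $i,j$, put
\[
\Ll_i=\K_{\beta_i}(x)\otimes\K_{\alpha_i-\beta_i}(1-x),\qquad
\Hy_i[1]=\Ll_1[1]*_!\cdots*_!\Ll_i[1],
\]
where $*_!$ is multiplicative convolution on $\Gm$. The sheaf $\Hy=\Hy(\alpha;\beta)=\Hy_n$ is lisse of rank $n$ on $\Gm-\{1\}$. We call a stalk \emph{ordinary} if its slopes are $0,1,\ldots,n-1$.

If $p$ is tame, we subtract $\beta_1$ from all the parameters, and the same construction over the residue field defines $\overline\Hy$. By the slopes of $\overline\Hy$ at $1$ we mean those of its $n$-dimensional local monodromy representation there.

\begin{theorem}\label{wild}
Suppose that $n\geq2$, the $\alpha_i$ are distinct and $p$ is wild. For $z\neq0,1$, the stalk $\Hy_z$ is ordinary if and only if either $\beta$ is constant and $v(z)\geq\kappa$, or $n=2$, $\alpha_1+\alpha_2=\beta_1+\beta_2$ and $v(1-z)\geq\kappa$.
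\end{theorem}

This is proved in Section \ref{s:red}, using an integration formula from Section \ref{s:int}.

\subsection{Confluent Sums}
On the circle $v(z)=\kappa$, the wild Kummer sheaves degenerate to Artin--Schreier sheaves, and $\Hy$ reduces to a confluent hypergeometric sheaf. The next theorem explains why no Hasse invariant appears in part (1) of Theorem \ref{mt}.

\begin{theorem}\label{conf}
Let $0\leq m<n$, let $q$ be a power of $p$ and let $u\in\mathbb F_q^\times$. Let $\rho_1,\ldots,\rho_m$ be nontrivial characters of $\mathbb F_q^\times$, with $\rho_j(0)=0$, and let $\psi$ be a nontrivial character of $\mathbb F_p$. Extend them to $\mathbb F_{q^r}$ by the norm and the trace. Suppose that $\lambda_1,\ldots,\lambda_n\in\Qp^\times$ satisfy
\[
\sum_i\lambda_i^r=(-1)^{n-1}\sum_{\substack{x_1\cdots x_n=u\\ x_j\in\mathbb F_{q^r}}}\ \prod_{j\leq m}\rho_j(1-x_j)\prod_{j>m}\psi(x_j)
\]
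for all $r\geq1$. Then the numbers $v(\lambda_i)/v(q)$ are $0,1,\ldots,n-1$.
\end{theorem}

The case $m=0$ is due to Sperber \cite{Sp} and, in all characteristics, to Wan \cite{Wan}. The case of characters of order dividing $p-1$ is due to Qin and Xu \cite{QX}. We need characters of arbitrary order. The proof, in Section \ref{s:conf}, uses Dwork's method and is in the spirit of Wan's facial decomposition.

\section{Integration over Residue Discs}\label{s:int}

We say that a representation or complex is \emph{positive} if all its slopes are $>0$, and \emph{integral} if they are $\geq0$. Write $\m$ for the maximal ideal of the ring of integers of $\Qp$. We start with Deligne's integrality argument \cite{De}.

\begin{lemma}\label{del}
Let $\M$ be a constructible sheaf on a curve over a finite field. If all its stalks are positive (resp.\ integral), so is its cohomology with compact support.
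\end{lemma}

\begin{proof}
By excision we may assume that the curve is smooth and affine and $\M$ is lisse. Then $H^0_c=0$, and $H^2_c$ is a quotient of a sum of stalks twisted by $\Lambda(-1)$. The characteristic polynomial of $H^1_c$ is the product of the $L$-function and that of $H^2_c$. Both factors are $\equiv1\bmod\m$ (resp.\ have integral coefficients).
\end{proof}

Fix a Frobenius element $\sigma$, and let $K\subset\overline F$ be its fixed field. The closure of $\langle\sigma\rangle$ meets inertia trivially. Hence all finite extensions of $K$ are unramified, $v(K^\times)=\Q$, and the residue field $k$ of $K$ has $q$ elements. We freely replace $F$ by a finite extension inside $K$.

A constructible sheaf $\G$ on $\PP^1_F$ has a trace function $f_\G(x)=\Tr(\sigma\mid\G_x)$ on $\PP^1(K)$. For $y\in\PP^1(k)$, let $D_y\subset\PP^1(\overline F)$ be its residue disc. Using nearby cycles on $\PP^1_{\Of_F}$, put
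\[
\int_yf_\G=\Tr(\sigma\mid(R\Psi\G)_y),\qquad
\int f_\G=\Tr(\sigma\mid R\Gamma(\PP^1_{\overline F},\G))=\sum_{y\in\PP^1(k)}\int_yf_\G .
\]
The last equality is the trace formula. The next proposition justifies the notation. Its second part is a local form, for curves, of a result of Zheng \cite{Zh}, and the third is a special case of \cite{Ki}.

\begin{proposition}\label{int}
\begin{enumerate}
\item If $\sum c_if_{\G_i}$ vanishes on the $K$-points of $D_y$, where $c_i\in\Lambda$, then $\sum c_i\int_yf_{\G_i}=0$.
\item If $\G_x$ is positive (resp.\ integral) for all $x\in D_y$, so is $(R\Psi\G)_y$. If this holds for all $x\in\PP^1(\overline F)$, so is $R\Gamma(\PP^1_{\overline F},\G)$.
\item The slopes of $\G_x$ are $p$-adically locally constant where $\G$ is lisse.
\end{enumerate}
\end{proposition}

\begin{proof}
Let the finitely many sheaves in question be lisse on a dense open $U$. Choose a Galois cover $X\to\PP^1_F$ with group $G$, \'etale over $U$, which trivializes a lattice in each of them modulo $\ell^2$. Mark the points of $X$ outside $U$. Over a finite Galois extension $F'/F$ there is a semistable model $\X\to\PP^1_{\Of_{F'}}$ of $X$, with an action of $G\times\gal(F'/F)$, on which the marked points specialize to distinct smooth points \cite{Liu}. After enlarging $F'$ and subdividing the nodes, no group element exchanges the two branches at a node.

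Let $\X_y$ be the geometric fibre over $y$. By proper base change, $(R\Psi\G)_y$ is the $G$-invariant part of $R\Gamma(\X_y,R\Psi\G)$. So
\begin{equation}\label{quad}
\int_yf_\G=\frac1{|G|}\sum_{g\in G}\ \sum_{\xi\in\X_y,\ g\sigma\xi=\xi}\Tr(g\sigma\mid(R\Psi\G)_\xi).
\end{equation}
Fix $g$ and $\xi$. As $F'K/K$ is unramified, $g\sigma$ descends $\X$ to a semistable curve over the integers of a finite extension $F_1\subset K$ with residue field $k$. The point $\xi$ is rational on this curve, and it lifts to a $K$-point. At a smooth point this is Hensel's lemma, and we take the marked point if there is one. At a node it holds because $v(K^\times)=\Q$. Let $x\in D_y$ be the image of the lift. It is a $K$-point, and we use the same one for all the sheaves.

Let $M$ be the geometric Milnor fibre at $\xi$, less its marked point if it has one. Since $\dim H^1(M,\mathbb F_\ell)\leq1$, the maximal pro-$\ell$ quotient of $\pi_1(M)$ is procyclic. Frobenius acts on it through the cyclotomic character. The monodromy of $\G$ on $M$ factors through this quotient, so the eigenvalues of a generator are roots of unity. They are $\equiv1\bmod\ell^2$, hence equal to $1$. Thus $\G|_M$ has a canonical filtration whose graded pieces are constant, given by representations $A_j$ of $G_{F_1}$. The stalk of $\G$ at any unmarked point specializing to $\xi$ is filtered by the same $A_j$.

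The nearby cycles of the constant sheaf are $\Lambda$ at a smooth point, and $\Lambda,\Lambda(-1)$ in degrees $0,1$ at a node. Those of the constant sheaf extended by zero across a marked point vanish there. Therefore the term of $\xi$ in \eqref{quad} is $f_\G(x)$ at a smooth point and $(1-q)f_\G(x)$ at a node. This proves (1).

The same description, with $g=1$ and $\sigma\in W_{F'}$, shows that every slope of a stalk of $R^i\Psi\G$ on $\X_y$ is a slope of some $\G_x$ or $\G_x(-1)$ with $x\in D_y$. So (2) follows from Lemma \ref{del}. Finally, the slopes at $x\in U$ depend only on the specialization of a point of $X$ above $x$, which gives (3).
\end{proof}

Thus $\int_y$ and $\int$ are linear functionals on the span of the trace functions, and $\int_y$ sees only the values on $D_y$. A residue disc and a single point both have mass $1$. By transport of structure, $\int$ is invariant under automorphisms of $\PP^1_K$, and the $\int_y$ are permuted by automorphisms of $\PP^1_{\Of_K}$.

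Let $\omega_a$ be the trace function of $\K_a(x)$. It is a character of $K^\times$, extended by zero. If $p\mid N$, put $\varpi=\zeta_p-1$ and $\psi(y)=\zeta_p^{\Tr_{k/\mathbb F_p}y}$. Brackets $[y]$ denote Teichm\"uller lifts.

\begin{lemma}\label{kum}
\begin{enumerate}
\item If $a$ is tame, then $\omega_a(x)=\bar\omega_a(\bar x)$ for units $x$, where $\bar\omega_a(y)=[y]^{-(q-1)a}$.
\item If $a$ is wild with lift $\tilde a\in\Q$, then $\omega_a(1+x)=\psi(\overline{\tilde ax/\varpi})$ for $v(x)\geq\kappa(a)$.
\item Let $w$ be a fractional linear function of $x$, and let $u\in K^\times$ satisfy $\omega_a(u)\neq1$. If $w\mapsto uw$ is an automorphism of $\PP^1_{\Of_K}$ fixing $y$, then $\int_y\omega_a(w)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. In (3), the integral equals $\omega_a(u)$ times itself.

Part (2) is the classical passage from Kummer to Artin--Schreier theory. Write $\tilde a=c/(p^rM)$ with $p\nmid cM$. The binomial series gives $(1+x)^{1/(p^{r-1}M)}=1+x'\in K$, with $x'$ equal to $x/(p^{r-1}M)$ up to terms of larger valuation. Write $(1+x')^{1/p}=1+\varpi s$. Since $\varpi^{p-1}/p\equiv-1$, we have $s-s^p\equiv x'/(p\varpi)\bmod\m$. So $\sigma$ multiplies $1+\varpi s$ by $\psi(\overline{x'/p\varpi})$. Now raise to the power $c$.
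\end{proof}

For tame $e,e'$ with $e'\neq0$ and $e+e'\neq0$, let $\slp(e,e')$ be the slope of the Jacobi sum $\sum_y\bar\omega_e(y)\bar\omega_{e'}(1-y)$. By Stickelberger's theorem,
\begin{equation}\label{stick}
\slp(e,e')=\text{the average over $l$ of }\ \langle p^le\rangle+\langle p^le'\rangle-\langle p^l(e+e')\rangle,
\end{equation}
where $\langle\cdot\rangle\in[0,1)$ is the fractional part. If also $e\neq0$, then $\slp(e,e')+\slp(-e,-e')=1$.

\section{Ordinarity of Confluent Sums}\label{s:conf}

\begin{proof}[Proof of Theorem \ref{conf}]
Let $q=p^f$. Write $\rho_j(y)=[y]^{c_j}$ with $0<c_j<q-1$, and expand $c_j=\sum_{l<f}d_{jl}p^l$ in base $p$. Multiply the given sum by the Gauss sums of the $\rho_j^{-1}$, using
\[
\rho_j(1-x)\sum_{y\neq0}\rho_j^{-1}(y)\psi(y)=\sum_{y\neq0}\rho_j^{-1}(y)\psi(y-xy).
\]
After replacing $u$ by $(-1)^mu$, the Hasse--Davenport relation gives
\[
S_r:=\sum_{x_1\cdots x_n=uy_1\cdots y_m}\psi\Big(\sum x_i+\sum y_j\Big)\prod\rho_j^{-1}(y_j)=(-1)^{n+m-1}\sum_i(\Gamma\lambda_i)^r .
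\]
The variables run over $\mathbb F_{q^r}^\times$, and $\Gamma$ is up to sign a product of Gauss sums, with $v(\Gamma)=\sum_{j,l}d_{jl}/(p-1)$.

Let $E(X)=\sum\epsilon_iX^i\in\Z_p[[X]]$ be the Artin--Hasse series, with $\epsilon_i=0$ for $i<0$. Choose a zero $\pi$ of $\sum X^{p^i}/p^i$ with $v(\pi)=1/(p-1)$, so that $E(\pi x)$ is a Dwork splitting function for $\psi$. Put $X_i=\pi x_i$, $Y_j=\pi y_j$ and
\[
I=\{(\mu,\nu)\in\N^n\times\N^m:\min_i\mu_i=0\}.
\]
Let $B_l$ be the Banach space with orthonormal basis $X^\mu Y^\nu$, $(\mu,\nu)\in I$. Other monomials are rewritten by means of
\begin{equation}\label{rel}
X_1\cdots X_n=\pi^{n-m}[u]^{p^l}Y_1\cdots Y_m .
\end{equation}
For $\min\mu_i=0$ and $\nu\in\Z^m$, let $\Psi$ send $x^\mu y^\nu$ to $x^{\mu/p}y^{\nu/p}$ if $p$ divides all the exponents, and to $0$ otherwise. Since $d_{jl}<p$, we obtain completely continuous maps
\[
U_l=\Psi\circ\prod_jy_j^{-d_{jl}}E(Y_j)\prod_iE(X_i):B_l\to B_{l+1}.
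\]
Put $U=U_{f-1}\cdots U_0$, an endomorphism of $B_0=B_f$. Dwork's trace formula reads $S_r=(q^r-1)^{n+m-1}\Tr U^r$. (Monomials with some $\nu_j<0$ do not contribute, because $c_j<q-1$.) Hence
\begin{equation}\label{fred}
\det(1-TU)=\prod_{i=1}^n\ \prod_{\eta\in\N^{n+m-1}}(1-\Gamma\lambda_iq^{|\eta|}T),
\end{equation}
where $|\eta|$ is the sum of the coordinates.

The matrix of $U_l$ is $\pi^{\sum_jd_{jl}}\Delta A_l$. Here $\Delta$ is diagonal with entries $\pi^{(p-1)|\iota|}$, $\iota\in I$, and $A_l$ is integral. Because $n>m$, the right side of \eqref{rel} vanishes modulo $\pi$. So $A_l$ is congruent modulo $\pi$ to the submatrix indexed by $I$ of
\[
C_0^{\otimes n}\otimes C_{d_{1l}}\otimes\cdots\otimes C_{d_{ml}},\qquad C_d=(\epsilon_{pa+d-b})_{a,b\geq0}.
\]

We claim that the leading principal minors of $C_d$ are units for $0\leq d\leq p-1$. For $d\leq p-2$, consider $\Psi\circ x^{-d}E(\pi x)$ acting on power series in one variable. Its matrix is $\pi^d\Delta C_d$. By the trace formula, its Fredholm determinant is $\prod_{i\geq0}(1-\gamma p^iT)$, where $-\gamma$ is a Gauss sum over $\mathbb F_p$ of valuation $d/(p-1)$. The coefficient of $T^r$ therefore has valuation $rd/(p-1)+\binom r2$. In the expansion of this coefficient in principal minors, all terms but the leading one have larger valuation. So the leading minor of $C_d$ is a unit. Finally, $C_{p-1}$ is $C_0$ with its first row and column deleted, and that row is $(1,0,0,\ldots)$. The claim follows.

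Thus each $C_d$ is the product of a lower and an upper triangular matrix over $\Z_p$ with units on the diagonal. The set $I_s=\{\iota\in I:|\iota|\leq s\}$ is stable under decreasing a coordinate. So the tensor product of these factorizations restricts to $I_s$, and the principal minor of $A_l$ on $I_s$ is a unit.

Expand the coefficient of $T^r$ in $\det(1-TU)$ by the Cauchy--Binet formula, as a sum over $f$-tuples of $r$-element subsets of $I$. Every term has valuation at least $rv(\Gamma)$ plus $f$ times the sum of the $r$ smallest degrees $|\iota|$. For $r=\#I_s$, exactly one term attains this bound, namely the one in which all subsets are $I_s$. Hence the reciprocal zeros of $\det(1-TU)$ have valuations $v(\Gamma)+f|\iota|$, $\iota\in I$. Comparing with \eqref{fred}, we find
\[
\frac{\sum_iT^{v(\lambda_i)/f}}{(1-T)^{n+m-1}}=\sum_{\iota\in I}T^{|\iota|}=\frac{1-T^n}{(1-T)^{n+m}}.
\]
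So $\sum_iT^{v(\lambda_i)/f}=1+T+\cdots+T^{n-1}$.
\end{proof}

\section{Reduction of Hypergeometric Sheaves}\label{s:red}

We use the following facts from \cite[\S8.4]{K1} and \cite[\S4]{K2}. The sheaf $\Hy$ is the direct image of a geometrically irreducible lisse sheaf on $\Gm-\{1\}$. Its local monodromy has constituents $\K_{\beta_i}(x)$ at $0$ and $\K_{\alpha_i}(x)$ at $\infty$. Renumbering $\alpha$ or $\beta$ twists it by a character of $G_F$. If all parameters are tame, it extends to a lisse sheaf on $(\Gm-\{1\})_{\Of_F}$ with special fibre $\overline\Hy$. For every $z\neq0$,
\begin{equation}\label{conv}
\Hy_{i,z}=H^1_c\big(\mathbb G_{m,\overline F},\Hy_{i-1}(x)\otimes\Ll_i(z/x)\big),
\end{equation}
and the other cohomology groups vanish.

\begin{lemma}\label{range}
All stalks of $\Hy$ are integral. For $z\neq0,1$, the slopes of $\Hy(-\alpha;-\beta)_z$ are the numbers $n-1-s$, where $s$ runs over the slopes of $\Hy(\alpha;\beta)_z$.
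\end{lemma}

\begin{proof}
The first claim follows from \eqref{conv} and Proposition \ref{int}(2). For $z\neq1$, the sheaf in \eqref{conv} has no local invariants at $0$, $z$ or $\infty$. So its $H^1_c$ is the cohomology of its middle extension to $\PP^1$. Poincar\'e duality and induction give $\Hy(\alpha;\beta)_z^\vee\cong\Hy(-\alpha;-\beta)_z(n-1)$.
\end{proof}

The slopes thus lie in $[0,n-1]$, and $\Hy_z$ is ordinary as soon as they have the form $s,s+1,\ldots,s+n-1$. So ordinarity is unaffected by renumbering or negating the parameters. It is also unaffected by adding a constant $c$ to all of them, which tensors $\Hy_z$ with $\K_c(z)$.

Let $f_i$ and $h_i$ be the trace functions of $\Ll_i$ and $\Hy_i$, and put $J_i(b)=-\int f_i\omega_{-b}$. Then $J_i(\beta_i)=1$. By \eqref{conv} and the K\"unneth formula,
\[
h_i(z)=-\int h_{i-1}(x)f_i(z/x),\qquad\int h_i\,\omega_{-b}=-J_1(b)\cdots J_i(b).
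\]

\begin{proposition}\label{cusp}
Let $m_b$ be the multiplicity of $b$ in $\beta$. If $v(z)>\sum_i\kappa(\alpha_i-\beta_i)$, then
\[
h_n(z)=\sum_{b}\omega_b(z)\,J_1(b)\cdots J_n(b)\,(1+q+\cdots+q^{m_b-1}),
\]
where $b$ runs over the distinct values in $\beta$.
\end{proposition}

\begin{proof}
By Lemma \ref{kum}, $f_i(x)=\omega_{\beta_i}(x)$ when $v(x)>\kappa(\alpha_i-\beta_i)$. This is the case $n=1$. Suppose that $h_{n-1}(x)=\sum_bc_b\omega_b(x)$ for $v(x)>\sum_{i<n}\kappa(\alpha_i-\beta_i)$, with the asserted coefficients. At every $x\in K^\times$, one of the two factors of
\[
\Big(h_{n-1}(x)-\sum_bc_b\omega_b(x)\Big)\Big(f_n(z/x)-\omega_{\beta_n}(z/x)\Big)
\]
vanishes. So its integral is zero, by Proposition \ref{int}(1). We have $\int\omega_0=q-1$, and $\int\omega_b=0$ for $b\neq0$. Expanding the product therefore gives
\[
h_n(z)=\sum_bc_bJ_n(b)\omega_b(z)+\Big((q-1)c_{\beta_n}+\prod_{i<n}J_i(\beta_n)\Big)\omega_{\beta_n}(z),
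\]
where $c_b=0$ if $b$ is not among $\beta_1,\ldots,\beta_{n-1}$. As $J_n(\beta_n)=1$, this is the required formula.
\end{proof}

For the next proposition, suppose that $\beta=0$ and $\alpha_1$ is wild. Define
\[
\gamma_i=-\varpi/\tilde\alpha_i,\ \ \phi_i(y)=\psi(y)\quad(\alpha_i\text{ wild}),\qquad
\gamma_i=1,\ \ \phi_i(y)=\bar\omega_{\alpha_i}(1-y)\quad(\alpha_i\text{ tame}).
\]
Then $v(\gamma_i)=\kappa(\alpha_i)$. Rescale by putting $f_i'(x)=f_i(\gamma_ix)$ and $h_i'(x)=h_i(\gamma_1\cdots\gamma_ix)$. These functions satisfy the same recursion. Let $\bar h_i=(-1)^{i-1}\phi_1*\cdots*\phi_i$, the convolution being taken on $k^\times$.

\begin{proposition}\label{bdry}
We have $h_i'(z)=1+q+\cdots+q^{i-1}$ if $v(z)>0$, and $h_i'(z)=\bar h_i(\bar z)$ if $v(z)=0$.
\end{proposition}

\begin{proof}
The first formula is Proposition \ref{cusp}. For $i=1$, the second is Lemma \ref{kum}(2). Let $i\geq2$.

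For $y\in k^\times$ we have $\int_yf'_i=\phi_i(y)$. Indeed, $f_i'$ is constant on $D_y$ unless $\alpha_i$ is tame and $y=1$, and then Lemma \ref{kum}(3) applies. Also $\int_0f'_i=0$, because a punctured disc has mass $0$. Since $\int f_i'=-1=\sum_{y\in k^\times}\phi_i(y)$, it follows that $\int_\infty f_i'=0$. In the same way, the induction hypothesis and the equalities $\int h_{i-1}'=-1=\sum_y\bar h_{i-1}(y)$ give $\int_\infty h_{i-1}'=0$.

Now let $z$ be a unit, and integrate $h'_{i-1}(x)f_i'(z/x)$ disc by disc. On $D_\infty-\{\infty\}$ the second factor is $1$, so this disc contributes $0$. On the other discs the first factor is constant away from $x=0$. So $D_0$ contributes a multiple of $\int_\infty f_i'=0$, and $D_y$ contributes $\bar h_{i-1}(y)\phi_i(\bar z/y)$ for $y\in k^\times$.
\end{proof}

To exclude ordinarity elsewhere, we start in rank two. The argument adapts the congruence behind the Deuring--Shafarevich formula \cite{Cr} and Raynaud's use of purity for $p$-covers \cite{Ra}.

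\begin{lemma}\label{four}
Let $P_1,\ldots,P_s\in\PP^1(F)$ be distinct, with $s=3$ or $4$. Let $\K$ be a Kummer sheaf on their complement, with nonzero local exponents $e_1,\ldots,e_s$, at least one of them wild. If $H^1_c(\K)$ has a slope $0$, then $s=4$, and after renumbering one of the following holds.
\begin{enumerate}
\item[(A)] $e_1+e_2=0$, and in the coordinate in which the points are $0,z,1,\infty$ we have $v(z)\geq\kappa(e_1)+\kappa(e_3)$.
\item[(B)] $e_1,e_2$ are wild, $e_3,e_4$ are tame, $e_3+e_4\neq0$ and $\slp(e_3,e_4)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We enlarge $F$ as needed. Let $X\to\PP^1$ be the cyclic cover attached to $\K$. Write its group as $G=G'\times G''$, where $G'$ is the $p$-part. Choose a model $\X$ as in the proof of Proposition \ref{int}. Then $\Y=\X/G$ is semistable \cite[Appendice]{Ra}. Its special fibre $Y$ is a tree of lines, and the $P_i$ specialize to distinct smooth points of it.

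The space $H^1_c(\K)$ is an eigenspace in $H^1(X)$, and the quotient of $H^1(X)$ by the $H^1$ of the special fibre has slope $1$. Let $\M$ be the corresponding eigensheaf on $Y$. Then $H^1(Y,\M)$ has a slope $0$, while $H^0(Y,\M)=0$ and $H^2(Y,\M)$ has slope $1$. So $L(Y,\M,T)\not\equiv1\bmod\m$.

The stalks of $\M$ vanish at points with nontrivial inertia. Let $\Omega\subset Y$ be the open set over which $\X/G''\to\Y$ is \'etale, and let $\M''$ be the analogue of $\M$ for the tame part of $\K$. Roots of unity of $p$-power order are $\equiv1\bmod\m$, so $L(Y,\M,T)\equiv L(\Omega,\M'',T)$. Fix a connected component $\Omega_0$ of $\Omega$ with $L(\Omega_0,\M'',T)\not\equiv1$.

Contracting all lines of $Y$ but one line $E$ gives a smooth model of $\PP^1$, so each $y\in E$ has a residue disc. The restriction of $\M''$ to $E$ is a tame Kummer sheaf. Its exponent at $y$ is the tame part of the sum of the $e_i$ in that disc, and its stalk is zero exactly where this exponent is nonzero.

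Call a point of $\overline\Omega_0-\Omega_0$ a \emph{hole}. A hole lies on a unique line $E$ of $\overline\Omega_0$, and so has a residue disc. These discs are disjoint. They contain all the $P_i$ which do not specialize into $\Omega_0$, in particular all those with wild exponent. We make two observations about the disc of a hole.
\begin{itemize}
\item It contains a point with wild exponent. Otherwise the normalization in $X/G''$ of the smooth model attached to $E$ would be \'etale over the hole, by purity of the branch locus. Then $\X/G''\to\Y$ would be \'etale there too.
\item The sum of its exponents is tame. Indeed, write $X/G''$ as $w^{p^r}=g(x)$, with $g$ a unit along $E$. The residue extension along $E$ is separable, so the reduction of $g$ is a $p^r$-th power. Its order at the hole is therefore divisible by $p^r$.
\end{itemize}
So each such disc contains at least two points with wild exponent, and there are one or two holes.

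Fix a hole, and delete from each line of $\overline\Omega_0$ the point that leads towards it. This partitions $\Omega_0$ into affine lines, one of which loses a further point if there is a second hole. On an affine line where $\M''$ has at most one singular point, the $L$-function is $\equiv1$. Two possibilities remain.

\emph{One hole.} Some affine line $E-\{\text{point}\}$ has two singular points. Then $s=4$, the disc of the hole contains $P_1,P_2$, the exponents $e_3,e_4$ are tame, and $P_3,P_4$ separate on $E$. This is the only such line, and it contributes the Jacobi sum of $e_3,e_4$ up to a root of unity. So either (B) holds or $e_3+e_4=0$.

\emph{Two holes.} Their discs contain $P_1,P_2$ and $P_3,P_4$ respectively, and all exponents are wild. Only the line $E$ through the second hole can contribute. It gives the $L$-function of $\Gm$ with a Kummer sheaf of exponent $e_3+e_4$. So $e_3+e_4=0$.

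It remains to prove the inequality in (A). Place the points at $0,z,1,\infty$, so that $\K=\K_a(1-z/x)\otimes\K_b(1-x)$ up to a constant twist, with $a=e_2$ wild and $b=e_3$. The line $E$ corresponds to a circle $v(x)=r$ with $0\leq r<v(z)$, where $r>0$ if and only if $b$ is wild. The cover is \'etale at the generic point of $E$. So the trace function of $\K$ is constant on every residue disc of this circle outside a finite set independent of $\sigma$.

Suppose that $\delta=\max(\kappa(a)-v(z)+r,\ \kappa(b)-r)$ is positive, and let $v(w)=\delta$. By Lemma \ref{kum}, the ratio of the values at $x(1+w)$ and at $x$ is
\[
\psi\big(\overline{(\tilde az/x-\tilde bx)w/\varpi}\big),
\]
where the term in $\tilde b$ is omitted if $b$ is tame. For $x$ outside at most two residue discs, the expression under the bar is a unit, so this ratio differs from $1$ for suitable $w$. Taking $q$ large gives a contradiction. Hence $\delta\leq0$, and $v(z)\geq\kappa(a)+r\geq\kappa(a)+\kappa(b)$.
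\end{proof}

For $z\neq1$, the lemma applies to $\Hy_{2,z}$, with exponents
\begin{equation}\label{exps}
\beta_1-\alpha_2,\quad\alpha_2-\beta_2,\quad\alpha_1-\beta_1,\quad\beta_2-\alpha_1\qquad\text{at}\qquad0,\ z,\ 1,\ \infty.
\end{equation}
For $z=1$ the two middle points merge and their exponents add.

\begin{proposition}\label{out}
Suppose that $n\geq2$, $\beta=0$, $\alpha_1$ is wild and $\alpha_2\neq\pm\alpha_1$. Then $\Hy_z$ is positive for every $z\in\overline F^\times$ with $v(z)<\kappa$, including $z=1$.
\end{proposition}

\begin{proof}
For $n=2$ this follows from Lemma \ref{four}. Case (B) cannot occur, since the tame exponents, if any, sum to zero. In case (A) the pair with sum zero must be $\{0,z\}$ or $\{1,\infty\}$, so $v(z)\geq\kappa$. For $z=1$ there are three nonzero exponents, and $-\alpha_1$ is one of them.

Let $n\geq3$. In the rescaled coordinates we have $v(z)<0$, and we integrate $h'_{n-1}(x)f'_n(z/x)$ disc by disc. By induction and Proposition \ref{int}(2), $D_\infty$ contributes the trace on a positive complex. On each $D_y$ with $y\in k$, the first factor is constant away from $x=0$, by Proposition \ref{bdry}.

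Suppose $\alpha_n$ is wild. The second factor is $\omega_{\alpha_n}(w)$ with $w=1-\gamma_nz/x$. Choose $u$ with $v(u-1)=\kappa(\alpha_n)$ and $\omega_{\alpha_n}(u)\neq1$. The map $w\mapsto uw$ sends $1/x$ to $u/x+(1-u)/(\gamma_nz)$. As $v(z)<0$, it reduces to the identity. By Lemma \ref{kum}(3), every $D_y$ with $y\in k$ contributes $0$.

Suppose $\alpha_n$ is tame. For $v(x)\geq0$, the second factor is $\omega_{\alpha_n}(-z)\omega_{-\alpha_n}(x)$. The disc $D_0$ contributes $0$ by Lemma \ref{kum}(3). The discs $D_y$ with $y\in k^\times$ together contribute
\[
-\omega_{\alpha_n}(-z)\prod_{i<n}\Big(-\sum_{y\in k^\times}\phi_i(y)\bar\omega_{-\alpha_n}(y)\Big).
\]
The factors are algebraic integers, and the first is a Gauss sum of a nontrivial character, so has positive valuation. By the Hasse--Davenport relation, this contribution has the form $-\lambda^r$ for $\sigma^r$, with $v(\lambda)>0$.

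In both cases, the traces of the $\sigma^r$ on $\Hy_z$ are signed sums of $r$-th powers of fixed numbers of positive valuation. So $\Hy_z$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
Suppose $\beta$ is constant. We may assume that $\beta=0$ and that $\alpha_1$ is wild. For $v(z)\geq\kappa$, the stalk is ordinary by Proposition \ref{bdry} and Theorem \ref{conf}. This does not require the $\alpha_i$ to be distinct.

Suppose $n=2$ and $\alpha_1+\alpha_2=\beta_1+\beta_2$. By \eqref{exps}, the substitution $x\mapsto1-x$ identifies $\Hy_z$ with $\Hy(\beta_1-\alpha_2,\alpha_2-\beta_2;0,0)_{1-z}$ up to a character of finite order. These parameters have the same $\kappa$. So $\Hy_z$ is ordinary if $v(1-z)\geq\kappa$.

Conversely, let $\Hy_z$ be ordinary. Then slope $0$ occurs for every numbering of the parameters, and also after negating them.

\emph{The case $n=2$.} Alternative (B) of Lemma \ref{four} cannot hold both for the exponents \eqref{exps} and for their negatives. So (A) holds. If $z$ is paired with $0$, then $\beta_1=\beta_2$ and $v(z)\geq\kappa$. If it is paired with $1$, then $\alpha_1+\alpha_2=\beta_1+\beta_2$ and $v(1-z)\geq\kappa$. It cannot be paired with $\infty$, since $\alpha_1\neq\alpha_2$.

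\emph{The case $n\geq3$, $\beta$ constant.} Take $\beta=0$. As the $\alpha_i$ are distinct, we can number them so that $\alpha_1$ is wild and $\alpha_2\neq\pm\alpha_1$. Proposition \ref{out} gives $v(z)\geq\kappa$.

\emph{The case $n\geq3$, $\beta$ not constant.} Number the parameters so that $\alpha_1-\beta_1$ is wild, $\beta_2\neq\beta_1$ and $\alpha_1+\alpha_2\neq\beta_1+\beta_2$. This is possible because $\alpha$ has at least three distinct values. No two of the exponents \eqref{exps} then sum to zero. If exactly two of them are tame, say $e$ and $e'$, we negate all parameters if necessary so that $\slp(e,e')>0$.

By Lemma \ref{four}, $\Hy_{2,x}$ is positive for every $x\neq0,1$. The same is true for $x=1$ if one of the three exponents is wild. If all three are tame, then the outer exponents in \eqref{exps} are $e,e'$, and the only slope is $\slp(e,e')>0$. So $\Hy_2$ is positive everywhere. By \eqref{conv} and Proposition \ref{int}(2), so is $\Hy_n$, a contradiction.
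\end{proof}

We turn to tame primes.

\begin{proposition}\label{tame}
Suppose all the parameters are tame.
\begin{enumerate}
\item If $v(z)>0$, then $\Hy_z$ is ordinary if and only if $\beta$ is stably ordered by $\alpha$. If $v(z)<0$, the same holds with $\alpha$ and $\beta$ exchanged.
\item If $v(z)=0$ and $z\neq1$, the slopes of $\Hy_z$ are those of $\overline\Hy$ at $\bar z$.
\item If $p^l\alpha$ and $p^l\beta$ lie in disjoint arcs for every $l$, then $\overline\Hy$ is ordinary at all but finitely many points.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Up to a character of finite order, $\Hy(\alpha;\beta)_{1/z}$ is $\Hy(-\beta;-\alpha)_z$. So we may assume $v(z)>0$. The $J_i(b)$ are now Jacobi sums. By Proposition \ref{cusp}, the slopes are $s_b,s_b+1,\ldots,s_b+m_b-1$, where
\[
s_b=\sum_i\slp(\beta_i-b,\alpha_i-\beta_i)=\sum_{i:\,\beta_i\neq b}\varepsilon(b,\beta_i,\alpha_i).
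\]
Here, by \eqref{stick}, $\varepsilon(b,b',a)$ is the proportion of $l$ for which one meets $p^la$ before $p^lb'$ when moving in the positive direction from $p^lb$. Note that $\varepsilon(b,b',a)+\varepsilon(b',b,a)=1$. The list $\beta$ is stably ordered exactly when its values can be numbered $b_1,b_2,\ldots$ so that
\begin{equation}\label{ord}
\varepsilon(b_j,b_{j'},a)=0\qquad\text{for all $j<j'$ and all $a$ in $\alpha$.}
\end{equation}
In that case $s_{b_j}=\sum_{j'<j}m_{b_{j'}}$, and $\Hy_z$ is ordinary.

Conversely, let $\Hy_z$ be ordinary, and number the values so that $s_{b_j}=\sum_{j'<j}m_{b_{j'}}$. By \eqref{stick}, renumbering $\alpha$ shifts all the $s_b$ by the same amount. Their minimum remains $0$, so they do not change. We prove \eqref{ord} by induction on $j$. By the induction hypothesis, the terms with $\beta_i\in\{b_1,\ldots,b_{j-1}\}$ already account for all of $s_{b_j}$. So the other terms vanish. Any $a$ can be paired with $b_{j'}$, and \eqref{ord} follows.

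(2) For $\bar z\neq1$ this is clear from lisseness. For $\bar z=1$, consider the henselization of $\PP^1_{\Of_F}$ at the closed point $1$, with the section $1$ removed. By Abhyankar's lemma, its fundamental group is an extension of the Galois group of the residue field by $\prod_{\ell'\neq p}\Z_{\ell'}(1)$. This subgroup acts quasi-unipotently. So all lifts of Frobenius have the same eigenvalues up to roots of unity. Both representations in question are pulled back from this group.

(3) Let $I_l$ be the unique closed arc which runs in the positive direction from a point of $p^l\alpha$ to a point of $p^l\beta$ and has no such point in its interior. Under multiplication by $p$, it becomes a path from a point of $p^{l+1}\alpha$ to a point of $p^{l+1}\beta$, which must traverse $I_{l+1}$. So a branch of division by $p$ maps $I_{l+1}$ into $I_l$. The sequence $I_l$ is periodic, and the composite of these contractions over a period has a fixed point $b$. This $b$ is a tame element of $\Q/\Z$ with $p^lb\in I_l$ for all $l$.

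Work over a finite field with $(q-1)b=0$. Every Jacobi sum $J_i(b)$ is a unit: this follows from \eqref{stick} if $b\neq\alpha_i$, and otherwise $J_i(b)$ is a root of unity. Their product is the Frobenius eigenvalue on $H^1_c(\Gm,\overline\Hy\otimes\K_{-b})$, which is a quotient of the $H^1_c$ of $\Gm-\{1\}$. By Lemma \ref{del}, $\overline\Hy$ has slope $0$ at some point of $\Gm-\{1\}$. Applying this to $(-\alpha;-\beta)$ shows that it has slope $n-1$ at some such point.

We now use \cite[Theorem 1.3.3]{DK}. For an indecomposable lisse sheaf with algebraic Frobenius eigenvalues on a smooth curve, it gives a generic Newton polygon with three properties. It is attained outside a finite set; the polygon at every point lies on or above it, with the same endpoints; and its consecutive slopes differ by at most $1$. Here the generic slopes run from a number $\leq0$ to a number $\geq n-1$. So they are $0,1,\ldots,n-1$.
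\end{proof}

\section{Proof of Theorem \ref{mt}}

We return to the parameters attached to $\chi$. The $\alpha_i$ are distinct, and
\begin{equation}\label{sum}
\sum\alpha_i-\sum\beta_i=\frac{N-1}2\quad\text{in }\Q/\Z.
\end{equation}
The representation $V_t$ is de Rham. By its slopes we mean those of its Weil--Deligne representation.

\begin{lemma}\label{hodge}
For each $\tau$, the $\tau$-Hodge--Tate weights of $V_t$ fill an interval of integers without gaps. If $p$ is tame and these weights are distinct for every $\tau$, then $p^l\alpha$ and $p^l\beta$ lie in disjoint arcs for every $l$.
\end{lemma}

\begin{proof}
We use the Hodge numbers of the Dwork family, as computed in \cite[Lemma 3.1]{K2} and \cite[\S2]{AC}. For a unit $u$ modulo $N$ depending on $\tau$, put $w(c)=\sum_i\langle ua_i/N-c\rangle$ for $c\in\frac1N\Z/\Z$. The weights are the numbers $w(c)-1$ with $c$ in $u\alpha$. As $\tau$ varies, $u$ runs, up to a fixed sign, over the image of $G_{\Q_p}$ in $(\Z/N\Z)^\times$. This group acts on tame elements through all the powers of $p$.

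We have $w(c)-w(c+1/N)=1-\#\{i:ua_i/N=c\}$. So as $c$ moves backwards around the circle, $w$ rises by one at each point of $u\alpha$, falls at each point of $u\beta$, and is otherwise constant. The endpoints of the $n$ rises therefore fill an interval. They are distinct only if no fall separates the rises, that is, only if $u\alpha$ and $u\beta$ lie in disjoint arcs.
\end{proof}

\begin{lemma}\label{crit}
$V_t$ is regular ordinary if and only if its slopes have the form $s,s+1,\ldots,s+n-1$.
\end{lemma}

\begin{proof}
Let $k_{\tau,1}\leq\cdots\leq k_{\tau,n}$ be the weights, and let $\bar k_i$ be the average of $k_{\tau,i}$ over $\tau$. The slope of a de Rham character is the average of its weights. So if $V_t$ is regular ordinary, its slopes are the $\bar k_i$. By Lemma \ref{hodge}, these increase in steps of $1$.

Conversely, let $D=D_{\mathrm{pst}}(V_t)$, and let $D_i\subset D$ be the part of slope $\leq s+i-1$. It is stable under Frobenius, monodromy and the Galois action. Normalize $t_N$ as the sum of the slopes, and $t_H$ as the average over $\tau$ of the sum of the weights. Weak admissibility, applied to $D_1$ and $D/D_{n-1}$, gives $s\geq\bar k_1$ and $s+n-1\leq\bar k_n$. But $k_{\tau,n}-k_{\tau,1}\leq n-1$ for every $\tau$, by Lemma \ref{hodge}. So $k_{\tau,i}=k_{\tau,1}+i-1$ and $s=\bar k_1$. Now
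\[
t_N(D_i)=\bar k_1+\cdots+\bar k_i\leq t_H(D_i)\leq t_N(D_i).
\]
Thus $D_i$ is weakly admissible and carries the $i$ smallest weights for each $\tau$. The corresponding subrepresentations form the required flag.
\end{proof}

Let $V_{\ell,t}$ be defined like $V_t$, with coefficients in $\Lambda$.

\begin{lemma}\label{indep}
Every Frobenius element has the same trace on $V_{\ell,t}$ as on the Weil--Deligne representation of $V_t$. In particular, the two have the same slopes.
\end{lemma}

\begin{proof}
Let $Z$ be a smooth proper variety over a finite extension of $\Q_p$. By a theorem of Ochiai \cite[Theorem D]{Oc}, a Frobenius element has the same alternating trace on the $\ell$-adic cohomology of $Z$ as on $D_{\mathrm{pst}}$ of its $p$-adic cohomology.

Given $\sigma$ and $\xi\in H_0$, enlarge $F$ inside $K$ until its residue field is $k$. Apply the theorem to the twist of $Z_t$ by the unramified homomorphism sending $\sigma$ to $\xi$. This gives the same equality for $\xi\sigma$ acting on the cohomology of $Z_t$. The powers of the hyperplane class contribute equally to both sides. Averaging against $\chi$ proves the lemma.
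\end{proof}

We can now conclude. By Katz \cite[Theorem 5.3]{K2}, there is a character $\eta$ of $G_F$, independent of $t$, such that
\begin{equation}\label{katz}
V_{\ell,t}\cong\eta\otimes\Hy(\pm\alpha;\pm\beta)_{z},\qquad z=t^{-N},
\end{equation}
for all $t\neq0$. The common sign depends only on conventions, and does not affect ordinarity by Lemma \ref{range}. By Lemmas \ref{crit} and \ref{indep}, $V_t$ is regular ordinary if and only if $\Hy_z$ is ordinary.

Part (1) for $t\neq0$ now follows from Theorem \ref{wild}. Indeed, by \eqref{sum}, when $n=2$ the condition $\alpha_1+\alpha_2=\beta_1+\beta_2$ says that $N$ is odd. In that case $\kappa>0$, so $v(1-z)\geq\kappa$ is equivalent to $v(t^N-1)\geq\kappa$. Part (2) for $t\neq0$ follows from Proposition \ref{tame} and Lemma \ref{hodge}, after subtracting $\beta_1$ from all the parameters. Finally, the $V_{\ell,t}$ form a sheaf which is lisse at $t=0$. By Proposition \ref{int}(3), $V_0$ has the same slopes as $V_t$ for all sufficiently small $t$. This settles $t=0$ in both parts. \qed

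\begin{remark}
For $\chi=1$ we have $\beta=0$, and $\alpha$ consists of all nonzero elements of $\frac1N\Z/\Z$. If $N=p^rM$ with $p\nmid M$, then
\[
\kappa=M\sum_{i=1}^r(p^i-p^{i-1})\Big(i+\frac1{p-1}\Big)=rN,
\]
as stated in Remark \ref{triv}.
\end{remark}

\begin{remark}
When $\beta$ is constant, the proof gives more than the slopes. Note that $\K_{\beta_1}(t^{-N})$ is trivial. So Propositions \ref{cusp} and \ref{bdry}, Lemma \ref{indep} and \eqref{katz} compute the semisimplified Weil--Deligne representation of $V_t$ over $F$ itself. For $v(t)<-\kappa/N$, it is the twist, by a character independent of $t$, of the unramified representation with Frobenius eigenvalues $1,q,\ldots,q^{n-1}$. For wild $p$ and $v(t)=-\kappa/N$, it is the same twist of an unramified representation whose eigenvalues are as in Theorem \ref{conf}.
\end{remark}

\end{document}
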